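\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\Y{{\mathcal Y}}
\def\Z{{\mathcal Z}}
\def\one{{\mathbf 1}}
\def\a{{\alpha}}
\def\e{{\varepsilon}}
\def\ot{\otimes}
\def\dq{/\!\!/}
\def\Vect{{\mathrm{Vec}}}
\def\rev{{\mathrm{rev}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{Relative Drinfeld commutants and $\alpha$-induction\\
for an arbitrary braided tensor category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
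We compute the relative Drinfeld commutants among the ambichiral, chiral
and full categories arising from $\alpha$-induction in a braided tensor
category which may be degenerate, infinite and non-semisimple. They are
described by modules in the Drinfeld center over the left and right
centers of the given algebra. We then give necessary and sufficient
conditions for the three product formulas which Kawahigashi proved for
unitary modular tensor categories. An example from $SU(2)_{10}$ shows how
the commutants change for a degenerate braiding.
\end{abstract}

\section{Introduction}

The method of $\a$-induction was introduced by Longo and Rehren \cite{LR}
and developed in \cite{X}, \cite{BE2}, \cite{BE3}, \cite{BEK1}. In the
language of \cite{O}, an algebra $A$ in a braided tensor category $\C$
gives two tensor functors $\a^\pm$ from $\C$ to the category $\F$ of
$A$-$A$ bimodules. Their images generate the chiral categories $\D^\pm$.
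We write $\D^0$ for the intersection of these two and $\D$ for the
category they generate. The Drinfeld centers of such categories were
studied in \cite{BEK3}. For a unitary modular tensor category $\C$,
Kawahigashi \cite[Theorems 4.9, 4.12, 4.16]{K} computed the relative
Drinfeld commutants
\begin{equation}\label{kaw}
\begin{gathered}
(\D^+)'\cap\D\simeq\C\boxtimes\D^-,\\
(\D^0)'\cap\D^+\simeq\D^+\boxtimes\D^0,\qquad
(\D^0)'\cap\D\simeq\D^+\boxtimes\D^-.
\end{gathered}
\end{equation}
He constructs inequivalent half-braidings and shows by counting
dimensions that there are no others.

Relative Drinfeld commutants are also known as relative centers
\cite{GNN}. Davydov, M\"uger, Nikshych and Ostrik
\cite[Theorem 4.10]{DMNO} used them to attach an algebra in the Drinfeld
center to each subcategory of a fusion category. For finite
non-semisimple categories this has been developed by Shimizu \cite{Sh},
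Mombelli \cite{Mo}, and Shimizu and Yadav \cite{SY2}. In \cite{SY1},
Shimizu and Yadav also treat a commutative algebra in a degenerate
finite category and show that its transparent part governs the local
modules. By these works, a relative commutant in a finite tensor
category is a category of modules over some algebra in the center.
Their arguments rely on finiteness, mainly through Frobenius--Perron
dimensions.

In this paper, we compute the commutants in \eqref{kaw} for an arbitrary
braided tensor category $\C$. We assume only that $\F$ is a tensor
category. Let $C^\pm$ be the left and right centers of $A$, and $T$ their
common transparent part. We show that $\D=\F$ if and only if $T=\one$,
and in Theorem \ref{main} we prove
\[
(\D^\pm)'\cap\F\simeq Z(\C)\dq C^\mp,\quad
(\D^0)'\cap\F\simeq Z(\C)\dq C^0,\quad
\D'\cap\F\simeq Z(\C)\dq T.
\]
Here $Z(\C)\dq B$ is the category of $B$-modules in the Drinfeld center
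modulo those with nonzero annihilator, and $C^0$ is $C^+\ot_TC^-$ modulo
its torsion. The commutants inside $\D$ and $\D^\pm$ consist of the
modules which are local over $T$ and $C^\mp$, respectively. If $\C$ is
finite or $A$ is separable, then $C^\pm$ and $C^0$ are simple and the
quotients involving them are unnecessary. In Theorem \ref{product} we
determine the exact range of \eqref{kaw}. The natural functor for the
first formula is an equivalence if and only if $\C$ is factorizable. For
each of the other two, the condition is that $\C\dq T$ is factorizable.

In this generality there are no dimensions to count and no projective
objects. We instead construct enough half-braidings from an analogue of
the integral of a finite dimensional Hopf algebra \cite{LS}. We do not
know whether the above algebras can fail to be simple, and our theorems
do not depend on the answer. We do not require half-braidings to be
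unitary. This makes no difference for unitary fusion categories, but we
do not treat the unitary variant for infinite categories. Our general
reference for tensor categories is \cite{EGNO}.

\section{The relative Drinfeld commutant and modules over an algebra}

We work over an algebraically closed field $k$ of any characteristic. A
tensor category is a $k$-linear abelian rigid monoidal category with
objects of finite length, finite dimensional morphism spaces and
$\End(\one)=k$. Tensor subcategories are full and closed under
subquotients, direct sums, tensor products and duals. Tensor functors
are exact, and hence faithful. Recall that $\one$ is simple and that
tensoring with a nonzero object is exact and faithful. The duals of $X$
have evaluations $X^*\ot X\to\one$ and $X\ot{}^*X\to\one$. By
\emph{transposing} a morphism we mean moving an object to the other side
by duality. A tensor functor $G$ is \emph{dominant} if every object of
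its target is a quotient, or equivalently a subobject, of some $GV$. A
fully faithful dominant tensor functor is an equivalence.

\begin{definition}
Let $\A$ be a tensor subcategory of a tensor category $\F$. A
half-braiding of $Y\in\F$ with respect to $\A$ is a natural family of
isomorphisms $e_Y(W):Y\ot W\to W\ot Y$, $W\in\A$, with
\[
e_Y(W\ot W')=(1\ot e_Y(W'))(e_Y(W)\ot1).
\]
The pairs $(Y,e_Y)$ form a tensor category $\A'\cap\F$, the relative
Drinfeld commutant \cite{H}, \cite{K}. We write $Z(\F)=\F'\cap\F$, with
the braiding $c_{Y,Y'}=e_Y(Y')$.
\end{definition}

By rigidity, a natural multiplicative family with $e_Y(\one)=1$ is
automatically invertible. In particular, a subobject of $Y$ inherits a
half-braiding if it is preserved by all $e_Y(W)$, or by all their
inverses.

\begin{definition}
Let $G:\Z\to\Y$ be a tensor functor, $B\in\Z$ and $\e:GB\to\one$. For
$f:V\to N\ot B$ in $\Z$, put $\tilde f=(1\ot\e)Gf:GV\to GN$. We consider
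the following conditions.

(P1) We have $\e(GJ)\ne0$ for every nonzero subobject $J\subset B$.

(P2) For every morphism $h:Y\to GN$ in $\Y$, there are an epimorphism
$p:GV\to Y$ and a morphism $f:V\to N\ot B$ with $hp=\tilde f$.

We say that $B$ \emph{presents} $G$ if $B$ is an algebra, $\e$ is an
algebra morphism, and both conditions hold.
\end{definition}

By transposing, (P1) means that $f\mapsto\tilde f$ is injective.
Condition (P2) for $N=0$ says that $G$ is dominant. If $G$ is dominant and
$(B,\e)$ represents the functor $V\mapsto\Hom(GV,\one)$, then every
morphism $GV\to GN$ is of the form $\tilde f$, and both conditions hold.
If an algebra $B$ with an algebra morphism $\e$ satisfies only (P2), then
the largest subobject killed by $\e$ is an ideal, and the quotient
presents $G$.

Suppose that $B$ presents $G$. By (P1), $\e$ is nonzero on the product of
two nonzero ideals, so $B$ has a least nonzero two-sided ideal $I$. We
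call a right module $M\in\Z_B$ a \emph{torsion} module if $MI=0$, that
is, if its annihilator is nonzero. If $B$ is simple, only $0$ is a
torsion module. The next lemma is a version of the Gabriel--Popescu
theorem \cite{GP}.

\begin{lemma}\label{loc}
Suppose that $B$ presents $G$, and define $\Phi:\Z_B\to\Y$ by
$\Phi M=GM\ot_{GB}\one$. Then we have the following.

(1) The functor $\Phi$ is exact, and every subobject of $\Phi M$ is
$\Phi M'$ for a submodule $M'\subset M$.

(2) We have $\Phi M=0$ if and only if $M$ is a torsion module. A free
module $N\ot B$ has no nonzero torsion submodule.

(3) The functor $\Phi$ induces an equivalence $\Z\dq B\simeq\Y$, where
$\Z\dq B$ is the Serre quotient of $\Z_B$ by the torsion modules.
\end{lemma}

\begin{proof}
Write $a$ for the actions and $m$ for the multiplication. Let
$q_M:GM\to\Phi M$ be the cokernel of $d_M=Ga-1\ot\e:G(M\ot B)\to GM$. For
$f:V\to M\ot B$ we have
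\begin{equation}\label{q}
q_M\tilde f=q_M\,G(af).
\end{equation}

(1) The functor $\Phi$ is right exact. Let $M'\subset M$ be a submodule
and $Y\subset GM'\oplus G(M\ot B)$ the pullback of $GM'\subset GM$ and
$d_M$. Its image in $GM'$ is the kernel of $q_M|_{GM'}$. By (P2), there is
an epimorphism $GV\to Y$ with components $\tilde f$ and $\tilde g$, where
$f:V\to M'\ot B$ and $g:V\to M\ot B\ot B$. The equality
$\tilde f=d_M\tilde g$ and (P1) give $f=(a\ot1-1\ot m)g$. Hence $af=0$,
and $q_{M'}\tilde f=0$ by \eqref{q}. Thus $\Phi M'\to\Phi M$ is a
monomorphism.

The preimage in $GM$ of a subobject of $\Phi M$ is the image of some
$\tilde f$ by (P2). By \eqref{q}, we may take for $M'$ the submodule
generated by the image of $af$.

(2) If $MI=0$, then $q_M$ kills the image of
$1\ot\e:GM\ot GI\to GM$, which is $GM$. Otherwise the transposed action
embeds $B$ into the right module ${}^*M\ot M$. Then $\one=\Phi B$ embeds
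into $G({}^*M)\ot\Phi M$, so $\Phi M\neq0$. For a nonzero submodule
$f:M\hookrightarrow N\ot B$, the object $\Phi M$ is the image of
$\tilde f$, which is nonzero by (P1).

(3) The induced functor is exact and faithful. It is full by (1) applied
to graphs of morphisms. It is essentially surjective by (1) applied to
the kernel of an epimorphism $\Phi(V\ot B)=GV\to Y$.
\end{proof}

Suppose in addition that $\Z$ is braided, $B$ is commutative, and $G$ is
a braided functor $\Z\to Z(\F)$ followed by the forgetful functor to a
tensor subcategory of $\A'\cap\F$. We give $M\in\Z_B$ the left action
$ac_{M,B}^{-1}$, so that $\Z_B$ is monoidal under $\ot_B$. Since
$Gc_{M,B}=e_{GM}(GB)$ is natural with respect to $\e$, this action induces
$\e\ot1$ on $\Phi M$. Hence $\Phi(M\ot_BM')\cong\Phi M\ot\Phi M'$, the
tensor product descends to $\Z\dq B$, and (3) is a monoidal equivalence.

We next give a criterion for dominance, which corresponds to
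observability of a subgroup \cite{BHM}. The first half of the proof
follows Gabber's construction of a projective generator \cite{De}.

\begin{lemma}\label{dom}
Let $G:\C\to\Y$ be a tensor functor. Suppose that there is an exact
faithful functor $\omega:\Y\to\C$ of left $\C$-module categories. Then
every subquotient of an object $GU$ is a quotient of an object $GV$.
\end{lemma}

\begin{proof}
We may assume that all objects of $\Y$ are such subquotients. Put
$D=\omega(\one)$. Let $S$ be the smallest subobject of $G({}^*D)$ such
that the coevaluation $\one\to{}^*D\ot D=\omega G({}^*D)$ factors through
a morphism $s:\one\to\omega S$. We have $S\ne0$. We claim that
\begin{equation}\label{gabber}
\Hom(GV\ot S,Y)\longrightarrow\Hom(V,\omega Y),\qquad
g\longmapsto\omega(g)(1\ot s),
\end{equation}
is bijective for all $V$ and $Y$.

If $g$ is sent to zero, then $s$ factors through $\omega$ of the kernel of
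the transpose $S\to G({}^*V)\ot Y$, so $g=0$ by minimality. For $Y=GU$,
surjectivity follows by transposing $V\to U\ot D$ to $V\ot{}^*D\to U$.
Surjectivity passes to a subobject $Y'\subset Y$ by injectivity for
$Y/Y'$. It also passes to $Y/Y'$. Indeed, a morphism $V\to\omega(Y/Y')$
lifts to $V'\to\omega Y$ for some epimorphism $V'\to V$, and the resulting
morphism $GV'\ot S\to Y/Y'$ descends to $GV\ot S$ by injectivity. This
proves the claim.

Now any $Y$ embeds into $X=S\ot Y_1$, where $Y_1=S^*\ot Y$. Choose an
epimorphism $q:N\to X$ with $N\subset GU$. By \eqref{gabber}, $1_X$
corresponds to a morphism $\one\to\omega(X\ot Y_1^*)$. We pull back the
epimorphism $\omega(q\ot1)$ along it and use \eqref{gabber} again. This
gives an epimorphism $u:V\to\one$ and a morphism $g:GV\ot X\to N$ with
$qg=Gu\ot1_X$. The transpose $X\to G({}^*V)\ot N$ of $g$ is a
monomorphism, because its composite with $1\ot q$ is $G({}^*u)\ot1_X$.
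Thus $Y$ embeds into $G({}^*V\ot U)$, and we conclude by duality.
\end{proof}

\section{Half-braidings and integrals}

Let $\B$ be a tensor category, $B\in Z(\B)$, and $\e:B\to\one$ a morphism
in $\B$. For $W\in\B$, put
\[
\rho_W=(1\ot\e)e_B(W):B\ot W\to W.
\]
The objects $W$ with $\rho_W=\e\ot1$ form a tensor subcategory $\B^B$. It
is the largest $\A\subset\B$ for which $\e$ is a morphism in $\A'\cap\B$.
The family $\rho_W$ is natural in $W$, and we have
\begin{equation}\label{lin}
\rho_{W\ot W'}=\rho_W\ot1\qquad\text{for }W'\in\B^B.
\end{equation}
For a subobject $\Lambda\subset B$ in $\B$, we write
$\Lambda W=\rho_W(\Lambda\ot W)\subset W$.

\begin{definition}
A subobject $\Lambda\subset B$ in $\B$ is an \emph{integral} if
$\Lambda W\in\B^B$ for all $W\in\B$ and $\Lambda W\ne0$ for some $W$.
\end{definition}

For a subobject $\Lambda$ and $W\in\B$, let $J_W\subset B$ be the image of
the transpose $W^*\ot\Lambda\ot W\to B$ of $e_B(W)$. This is the smallest
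subobject with $e_B(W)(\Lambda\ot W)\subset W\ot J_W$. We have
$\Lambda W\neq0$ if and only if $\e(J_W)\ne0$. Since
$J_{W\oplus W'}=J_W+J_{W'}$, there is a largest one $J$ among the $J_W$.
Multiplicativity gives
$e_B(W')(J_W\ot W')\subset W'\ot J_{W\ot W'}$, so $J$ is a subobject of
$B$ in $Z(\B)$. It contains $J_\one=\Lambda$.

The following plays the role of a finite Pimsner--Popa basis.

\begin{lemma}\label{gen}
Let $\Lambda$ be an integral and choose $X$ with $J_X=J$. For every
$W\in\B$, the evaluation restricts to an epimorphism
$X^*\ot\Lambda(X\ot W)\to W$.
\end{lemma}

\begin{proof}
We have $\e(J)\ne0$, so $\rho_W=(1\ot\e)e_J(W)$ maps $J\ot W$ onto $W$. Its
composite with the epimorphism $X^*\ot\Lambda\ot X\ot W\to J\ot W$ is
$(\mathrm{ev}\ot1)(1\ot\rho_{X\ot W})$.
\end{proof}

We now show that an integral produces enough half-braidings.

\begin{proposition}\label{enough}
Let $\B$ be a tensor subcategory of $\F$. Suppose that $B\in Z(\B)$ has
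an integral $\Lambda$, and put $\A=\B^B$. Then $(B,\e)$ satisfies (P2) for
the forgetful functor $G:\B'\cap\F\to\A'\cap\F$.
\end{proposition}

\begin{proof}
We first construct a right adjoint of $G$. For $Y\in\A'\cap\F$ and
$V\in\F$, let $H(V,Y)$ be the space of natural families
$\xi_W:V\ot W\to W\ot Y$, $W\in\B$, with
\[
\xi_{W\ot W'}=(1\ot e_Y(W'))(\xi_W\ot1)\qquad\text{for }W'\in\A.
\]
By Lemma \ref{gen}, $\xi$ is determined by $\xi_{X^*}$. Thus $H(-,Y)$ is a
subfunctor of a representable functor, and it takes cokernels to kernels.
Since objects have finite length, it is represented by a subobject $RY$
of the representing object. Let $\pi_W:RY\ot W\to W\ot Y$ be the universal
family.

For $U\in\B$, transposing the family $\pi_{U\ot W}$ gives an element of
$H(U^*\ot RY\ot U,Y)$. So there is a unique $e_{RY}(U):RY\ot U\to U\ot RY$
with
\[
\pi_{U\ot W}=(1\ot\pi_W)(e_{RY}(U)\ot1)\qquad\text{for all }W\in\B.
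\]
By uniqueness, this is a half-braiding with respect to $\B$. Taking
$W=\one$ gives $\pi_U=(1\ot\pi_\one)e_{RY}(U)$, so $\pi_\one:GRY\to Y$ is a
morphism in $\A'\cap\F$. If $V\in\B'\cap\F$ and $g:GV\to Y$, then the
family $(1\ot g)e_V(W)$ belongs to $H(V,Y)$. It defines the unique
morphism $\hat g:V\to RY$ in $\B'\cap\F$ with $\pi_\one\hat g=g$. Hence $R$
is right adjoint to $G$.

Since $\Lambda W\in\A$, we can next define
\[
\xi^Y_W:\ Y\ot\Lambda\ot W\xrightarrow{\ 1\ot\rho_W\ }Y\ot\Lambda W
\xrightarrow{\ e_Y(\Lambda W)\ }\Lambda W\ot Y\subset W\ot Y.
\]
By \eqref{lin}, this family belongs to $H(Y\ot\Lambda,Y)$. It gives a
morphism $j_Y:Y\ot\Lambda\to RY$ in $\F$, natural in $Y$. If $Y=GN$, then
$\xi^Y_W$ is the restriction of
\[
e_N(W)(1\ot\rho_W)=(1\ot1\ot\e)e_{N\ot B}(W).
\]
So $j_{GN}$ is the restriction of the morphism $\kappa:N\ot B\to RGN$
adjoint to $1\ot\e$.

Now let $h:Y\to GN$ be given. Let $V$ be the pullback of $Rh$ and $\kappa$
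in $\B'\cap\F$, with projections $u:V\to RY$ and $f:V\to N\ot B$. For
$p=\pi_\one u$, we have $hp=\pi_\one\kappa f=\tilde f$. Since
$Rh\circ j_Y=\kappa(h\ot1)$ on $Y\ot\Lambda$, the morphism $j_Y$ factors
through $u$ in $\F$. Therefore the image $\Lambda W\ot Y$ of $\xi_W^Y$ is
contained in the image of $\pi_W(u\ot1)=(1\ot p)e_V(W)$, which is
$W\ot\operatorname{Im}p$. It follows that
$\Lambda W\ot\operatorname{Coker}p=0$. Choosing $W$ with $\Lambda W\ne0$,
we see that $p$ is an epimorphism.
\end{proof}

Integrals will be obtained from the following lemma.

\begin{lemma}\label{exist}
Let $\Z\subset Z(\B)$ and $\Y\subset\A'\cap\B$ be tensor subcategories
such that the forgetful functor maps $\Z$ to $\Y$. If an algebra $B$
presents this functor, then $B$ has an integral.
\end{lemma}

\begin{proof}
Let $\Lambda\subset B$ be the largest subobject in $\B$ such that
$m=\e\ot1$ on $B\ot\Lambda$. Give $B^*$ the right action dual to left
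multiplication. Then $\Phi(B^*)\cong\Lambda^*$ in $\B$, by the definition
of $\Phi$ as a cokernel. The module $B^*$ has zero annihilator, so
$\Lambda\ne0$ by Lemma \ref{loc} (2). Since $\e$ is an algebra morphism,
each $\rho_W$ is a left action of $B$. Hence $B$ acts on $\Lambda W$ through
$\e$, that is, $\Lambda W\in\B^B$. Finally, $J$ is a nonzero subobject of
$B$ in $\Z$. So $\e(J)\neq0$ by (P1), and $\Lambda W\ne0$ for some $W$.
\end{proof}

\section{The commutants of the chiral and ambichiral categories}

Let $\C$ be a braided tensor category and $(A,m)$ an algebra in $\C$ such
that the bimodule category $\F={}_A\C_A$ is a tensor category. This holds
if $A$ is separable with $\End_\F(A)=k$, as for the $Q$-system of a
subfactor. It also holds if $\C$ is finite and $A$ is simple
\cite{CSZ}. We write $l$ and $r$ for the two actions on a bimodule.

For $V\in Z(\C)$, let $\a(V)$ be the free right module $V\ot A$ with the
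left action $(1\ot m)(e_V(A)^{-1}\ot1)$. For $W\in\F$ we have
$\a(V)\ot_AW\cong V\ot W$ and $W\ot_A\a(V)\cong W\ot V$, and $e_V(W)$ gives
$\a(V)$ a half-braiding. By Schauenburg's theorem \cite[Theorem 3.3]{Sc},
\[
\a:Z(\C)\longrightarrow Z(\F)
\]
is a braided equivalence, and we identify the two centers. (The theorem
concerns a faithfully flat algebra in a cocomplete category. We apply it
in the ind-completion of $\C$. Half-braidings extend uniquely to
ind-objects, and $V\ot A$ has finite length if and only if $V$ does.)

Put $c^+_{U,V}=c_{U,V}$ and $c^-_{U,V}=c_{V,U}^{-1}$. For $U\in\C$, set
$U^\pm=(U,c^\pm_{U,-})\in Z(\C)$ and $\a^\pm(U)=\a(U^\pm)$. Let
$\D^\pm\subset\F$ consist of the subquotients of the objects $\a^\pm(U)$.
Put $\D^0=\D^+\cap\D^-$, and let $\D$ be the tensor subcategory generated
by $\D^+$ and $\D^-$. Reversing the braiding interchanges the signs, so
each statement below has a mirror image.

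Let $C^\pm$ be the largest subobject of $A$ with $mc^\pm_{C^\pm,A}=m$ on
$C^\pm\ot A$. These commutative subalgebras are the left and right
centers of $A$ \cite{O}, \cite{FFRS}. The multiplication gives an algebra
morphism $\e:\a^\pm(C^\pm)\to A=\one_\F$, and $(C^\pm,\e)$ represents
$U\mapsto\Hom_\F(\a^\pm(U),\one_\F)$. We regard $C^\pm$ as an algebra in
$Z(\C)$ with the half-braiding $c^\pm$. Let $T$ be the largest subobject
of $C^+$ which is transparent, that is, which has trivial double braiding
with all of $\C$. It is also the largest transparent subobject of $C^-$.

For a subobject $V\subset C^+$, the subcategory $\F^V$ of Section 3 is
\begin{equation}\label{sym}
\F^V=\{W\in\F\mid l=rc_{V,W}\text{ on }V\ot W\}.
\end{equation}
For a tensor subcategory $\A\subset\F$, let $C(\A)$ be the largest
$V\subset C^+$ with $\A\subset\F^V$. It is a subalgebra. (For finite $\C$
and commutative $A$, this is the subalgebra considered in \cite{SY2}.)
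Let $\Y(\A)$ be the tensor subcategory of $\A'\cap\F$ consisting of the
subquotients of the objects $\a^+(U)$. In particular, $\Y(\Vect)=\D^+$.

\begin{proposition}\label{image}
The algebra $C(\A)$ represents $U\mapsto\Hom_{\Y(\A)}(\a^+(U),\one)$ and
presents $\a^+:\C\to\Y(\A)$. We have
\[
C(\Vect)=C(\D^-)=C^+,\qquad C(\D^+)=C(\D)=T.
\]
\end{proposition}

\begin{proof}
The morphism $\a^+(U)\to\one$ given by $f:U\to C^+$ lies in $\A'\cap\F$
exactly when the image of $f$ is contained in $C(\A)$. Lemma \ref{dom},
applied to the forgetful functor $\omega:\Y(\A)\to\C$, shows that $\a^+$ is
dominant. This proves the first assertion. For $V\subset C^+$ and
$W=\a^\pm(U)$, the two sides of the equation in \eqref{sym} are
$(1\ot m)((c^\pm_{U,V})^{-1}\ot1)$ and $(1\ot m)(c_{V,U}\ot1)$. They always
agree for the sign $-$. For the sign $+$, they agree if and only if
$c_{U,V}c_{V,U}=1$.
\end{proof}

The next proposition recovers the subcategories from the algebras. Its
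proof adapts Martindale's lemma on identities $\sum a_ixb_i=0$ in a prime
ring \cite{Ma}. The last assertion extends \cite[Theorem 5.10]{BEK1}.

\begin{proposition}\label{closed}
If $\D^-\subset\A\subset\F$, then $\F^{C(\A)}=\A$. In particular,
$\F^{C^\pm}=\D^\mp$ and $\F^T=\D$. We have $\D=\F$ if and only if
$T=\one$.
\end{proposition}

\begin{proof}
Put $C=C(\A)$. We have $\A\subset\F^C$ by definition. We use two bimodule
structures on $A\ot A$. One is $Y=\a^+(A)$. The other, $P$, has the left
action on the first factor and the right action on the second. For
$W\in\F$, put
\[
s_W=l(1\ot r)(c_{A,W}^{-1}\ot1):W\ot A\ot A\to W,
\]
and let $t_W:A\ot A\to{}^*W\ot W$ be its transpose in $\C$. Let $K$ be the
intersection of the kernels of $t_W$ for $W\in\A$. Since $A\ot A$ has
finite length, $K=\ker t_{W_0}$ for some $W_0\in\A$.

The morphism $s_W$ is induced by
$(m\ot_A1)e_Y(W)^{-1}:W\ot_AY\to W$, so it is balanced and right
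$A$-linear. Thus $t_W$ is a bimodule morphism $Y\to{}^*W\ot W$, where the
left action on ${}^*W$ is dual to the right action on $W$. Hence $K$ is a
sub-bimodule of $Y$. For $W\in\A$, the morphism
\[
s_{W_0\ot_AW}=(s_{W_0}\ot_A1)(1\ot_Ae_Y(W)^{-1})
\]
vanishes on $W_0\ot_AW\ot_AK$. Transposing in $W_0$ and using exactness of
$\ot_A$, we see that $e_Y(W)^{-1}$ maps $W\ot_AK$ into $K\ot_AW$. So $K$ is
a subobject of $Y$ in $\Y(\A)$. By Proposition \ref{image}, $K$ is the
image of $(1\ot m)(f\ot1):V\ot A\to A\ot A$ for some $f:V\to A\ot C$.
Taking $W=A$ shows that $m$ vanishes on $K$, so $mf=0$. It follows that
$K$ is killed by the projection $A\ot A\to A\ot_CA$.

On the other hand, we have
\[
s_W(1\ot m\ot1)=l(1\ot s_W)(c_{A,W}^{-1}\ot1\ot1).
\]
This says that $s_W$ is a bimodule morphism $\a^-(W)\ot_AP\to W$, where
$\a^-$ is applied to the underlying object. After transposing, it says
that $t_W$ is a bimodule morphism $P\to\a^-({}^*W)\ot_AW$. Thus $P/K$
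embeds into $\a^-({}^*W_0)\ot_AW_0\in\A$, and so its quotient $A\ot_CA$
lies in $\A$. If $W\in\F^C$, then \eqref{sym} shows that the epimorphism
$s_W$ factors through $\a^-(W)\ot_A(A\ot_CA)$. Hence $W\in\A$.

Finally, $T=\one$ gives $\D=\F^T=\F$. Conversely, if $\D=\F$, then $T$
represents $U\mapsto\Hom_{Z(\F)}(\a^+(U),\one)=\Hom_\C(U,\one)$.
\end{proof}

We now find the integrals.

\begin{proposition}\label{int}
Let $\A\subset\B\subset\F$ be tensor subcategories with $\D^+\subset\B$.
Then $\a^+(C(\A))$ has an integral as an object of $Z(\B)$.
\end{proposition}

\begin{proof}
Put $B=\a^+(C(\A))$. We have $\Y(\B)\subset Z(\B)$. We check (P2) for $B$
and the forgetful functor $\Y(\B)\to\Y(\A)$. Let $h:Y\to N$ be a morphism
in $\Y(\A)$ with $N\in\Y(\B)$. By Proposition \ref{image} for $\B$, there is
an epimorphism $q:\a^+(U)\to N$ in $\Y(\B)$. By the same proposition for
$\A$, the pullback of $h$ and $q$ is a quotient of some $\a^+(V)$, and the
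resulting morphism $\a^+(V)\to\a^+(U)$ is $\tilde f$ for some
$f:V\to U\ot C(\A)$. Then the epimorphism $\a^+(V)\to Y$ and the morphism
$(q\ot1)\a^+(f):\a^+(V)\to N\ot B$ are as required.

Hence a quotient algebra of $B$ presents this functor. It has an integral
by Lemma \ref{exist}. The morphisms $\rho_W$ factor through this quotient,
so the preimage of the integral is an integral of $B$.
\end{proof}

\begin{proposition}\label{first}
The algebra $C^\mp$ presents $Z(\C)\to(\D^\pm)'\cap\F$, and $T$ presents
$Z(\C)\to\D'\cap\F$. The object $C^+\ot C^-$ with $\e\ot\e$ satisfies (P2)
for $Z(\C)\to(\D^0)'\cap\F$.
\end{proposition}

\begin{proof}
Condition (P1) holds for $C^\pm$ and $T$, because $\e$ extends their
inclusion into $A$. Proposition \ref{int} with $\B=\F$ and $\A=\Vect$ or
$\A=\D$ gives integrals of $C^\pm$ and $T$. Then (P2) follows from
Propositions \ref{enough} and \ref{closed}.

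Next take $\A=\Vect$ and $\B=\D^+$ in Proposition \ref{int}. Since
$(\D^+)^{C^+}=\D^+\cap\D^-=\D^0$, Proposition \ref{enough} shows that
$\a^+(C^+)$ satisfies (P2) for $(\D^+)'\cap\F\to(\D^0)'\cap\F$. We omit the
forgetful functors from the notation. Given $h:Y\to N$ with $N\in Z(\C)$,
we obtain an object $V_1\in(\D^+)'\cap\F$, an epimorphism $p_1:V_1\to Y$
and $f_1:V_1\to N\ot C^+$ with $hp_1=(1\ot\e)f_1$. Applying (P2) for $C^-$
to $f_1$, we obtain $V\in Z(\C)$, an epimorphism $p_2:V\to V_1$ and
$f:V\to N\ot C^+\ot C^-$ with $hp_1p_2=(1\ot\e\ot\e)f$.
\end{proof}

The algebras $C^+$ and $C^-$ centralize each other in $Z(\C)$, so
$C^+\ot_TC^-$ is a commutative algebra there, and $\e\ot\e$ induces an
algebra morphism $\e$ on it. Let $I^\pm$ be the least nonzero ideal of
$C^\pm$. We define $C^0$ to be the quotient of $C^+\ot_TC^-$ by its
largest $C^-$-submodule killed by $I^-$. Thus $C^0=C^+\ot_TC^-$ if $C^-$
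is simple. By Lemma \ref{loc} (2), we have $C^0=C^+\ot C^-$ if $T=\one$.

\begin{proposition}\label{zero}
The object $C^0$ is a quotient algebra of $C^+\ot_TC^-$ and presents
$Z(\C)\to(\D^0)'\cap\F$. Its least nonzero ideal is $I^+I^-$.
\end{proposition}

\begin{proof}
Let $\Phi^-:Z(\C)_{C^-}\to(\D^+)'\cap\F$ and $\Phi_T:\C_T\to\Y(\D^+)$ be the
functors of Lemma \ref{loc}. We have $\Phi^-(C^+\ot_TC^-)=\Phi_T(C^+)$. Let
$J$ be a $C^-$-submodule of $C^+\ot_TC^-$. By Lemma \ref{loc} (1) for
$\Phi_T$, there is a $T$-submodule $J^+\subset C^+$ with
\[
\Phi^-(J)=\Phi_T(J^+)=\Phi^-(J^+C^-)
\]
as subobjects. The morphism $\e$ factors through $\Phi^-(C^+\ot_TC^-)$, so
$J$ and $J^+$ have the same image under $\e$. By (P1) for $C^+$, we have
$\e(J)=0$ if and only if $\Phi^-(J)=0$, that is, $JI^-=0$. Thus $C^0$ is the
quotient by the largest subobject killed by $\e$, and the first assertion
follows from Proposition \ref{first}.

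If $J$ is the preimage of a nonzero ideal of $C^0$, then $J^+\ne0$. The
displayed equality gives $J^+I^-\subset J$, and hence
$J\supset C^+J^+I^-\supset I^+I^-$. The ideal $I^+I^-$ is nonzero in $C^0$,
since $\e$ does not kill it.
\end{proof}

To the categories $\D^0\subset\D^\pm\subset\D\subset\F$ we attach the
algebras
\[
B(\D^0)=C^0,\qquad B(\D^\pm)=C^\mp,\qquad B(\D)=T,\qquad B(\F)=\one.
\]
For $\A\subset\B$ in this list there is an algebra morphism
$B(\B)\to B(\A)$ compatible with $\e$. A right module $(M,a)$ is
\emph{local} over $B$ if $ac_{B,M}c_{M,B}=a$ on $M\ot B$. We can now state
the main theorem.

\begin{theorem}\label{main}
Let $\C$ be any braided tensor category and $A$ an algebra such that
$\F={}_A\C_A$ is a tensor category. Let $\A\subset\B$ be two of
$\D^0\subset\D^\pm\subset\D\subset\F$, possibly equal.

(1) The functor $\Phi M=\a(M)\ot_{\a(B(\A))}\one$ induces a monoidal
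equivalence
\[
Z(\C)\dq B(\A)\simeq\A'\cap\F.
\]

(2) Under this equivalence, $\A'\cap\B$ corresponds to the full
subcategory given by the modules which are local over $B(\B)$.

(3) If $\C$ is finite, then all the algebras $B(\A)$ are simple. If $A$ is
separable, then $C^\pm$ and $C^0$ are simple. In both cases
$C^0=C^+\ot_TC^-$, and we have
\[
(\D^\pm)'\cap\F\simeq Z(\C)_{C^\mp},\qquad
(\D^0)'\cap\F\simeq Z(\C)_{C^+\ot_TC^-}.
\]
\end{theorem}

\begin{proof}
(1) This follows from Lemma \ref{loc} and Propositions \ref{first} and
\ref{zero}.

(2) Put $B=B(\B)$. Proposition \ref{closed} gives $\F^B=\B$, where for
$\B=\D^0$ we use $\F^{C^0}=\F^{C^+}\cap\F^{C^-}$. For a $B(\A)$-module $M$,
put
\[
\delta=a(c_{B,M}-c_{M,B}^{-1}):B\ot M\to M.
\]
This is a morphism of right $B(\A)$-modules, because $B(\A)$ is
commutative. Its first term induces $\rho_{\Phi M}$ on $\Phi M$, and its
second term induces $\e\ot1$. Hence $\Phi M\in\B$ if and only if
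$\Phi(\delta)=0$. This holds if $M$ is local over $B$, since then
$\delta=0$. Conversely, if $\Phi(\delta)=0$, then
$\Phi M\cong\Phi(\operatorname{Coker}\delta)$, and
$\operatorname{Coker}\delta$ is local over $B$.

(3) Coulembier, Stroi\'nski and Zorman \cite[Theorem 7.1]{CSZ} have shown
that an algebra in a finite tensor category without nonzero nilpotent
ideals is a finite product of simple algebras. In $C^\pm$ and $T$, products
of nonzero ideals are nonzero. So these algebras are simple if $\C$ is
finite.

If $A$ is separable, then it is a direct summand of the bimodule
$P=A\ot A$. We have $\Hom_\F(\a^\pm(U)\ot_AP,W)=\Hom_\C(U,W)$. So the right
adjoint of $\a^\pm$ is a direct summand of the forgetful functor
$\F\to\C$, and is exact. It sends the epimorphism $\e:\a^\pm(I^\pm)\to\one$
to the multiplication $I^\pm\ot C^\pm\to C^\pm$. Hence $I^\pm=C^\pm$. In both
cases $C^0$ is simple by Proposition \ref{zero}.
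\end{proof}

\begin{remark}
The same proof gives $\A'\cap\F\simeq Z(\C)\dq C(\A)$ for every tensor
subcategory $\A\supset\D^-$. If $\F$ is a unitary fusion category, then
every object of $Z(\F)$ has a unitary half-braiding \cite{Ga}. By
dominance, every object of $\A'\cap\F$ is a subobject of such an object,
so the commutants above agree with the unitary ones of \cite{K}.
\end{remark}

\section{The product formulas and factorizability}

We call $\C$ \emph{factorizable} if the tensor functor
\[
\iota:\C\boxtimes\C^\rev\to Z(\C),\qquad U\boxtimes V\mapsto U^+\ot V^-,
\]
is an equivalence. For finite $\C$, this means that all transparent
objects are multiples of $\one$ \cite{Sh}. Recall that every object of a
Deligne product is a quotient, and also a subobject, of an object
$X\boxtimes Y$.

We first define the functors behind \eqref{kaw}. By Proposition
\ref{image} and Lemma \ref{loc}, both $\Y(\D^-)$ and $\D^+$ are
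$\C\dq C^+$. So the forgetful functor $\Y(\D^-)\to\D^+$ is an equivalence.
This gives isomorphisms $\E(X,Y):X\ot Y\to Y\ot X$ for $X\in\D^+$ and
$Y\in\D^-$ which are natural and multiplicative in both variables. They
form the relative braiding of \cite{BE3}, and
$\E(\a^+(U),\a^-(V))=\a(c_{U,V})$. Give $X\in\D^+$ the half-braiding
$\E(X,-)$ and $Y\in\D^-$ the half-braiding $\E(-,Y)^{-1}$. We obtain tensor
functors
\begin{align*}
\Psi_1&:\C\boxtimes\D^-\to(\D^+)'\cap\D,&U\boxtimes Y&\mapsto\a^+(U)\ot Y,\\
\Psi_3&:\D^+\boxtimes\D^-\to(\D^0)'\cap\D,&X\boxtimes Y&\mapsto X\ot Y,
\end{align*}
and the restriction $\Psi_2:\D^+\boxtimes\D^0\to(\D^0)'\cap\D^+$ of
$\Psi_3$. As in \cite{K}, their monoidal structures are given by $\E^{-1}$.
These are morphisms of half-braidings, because they are so on the
objects $\a^+(U)$ and $\a^-(V)$, of which all others are quotients.

We need three lemmas. The first reduces $\Psi_2$ and $\Psi_3$ to the case
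$T=\one$.

\begin{lemma}\label{red}
The category $\bar\C=\C\dq T$ is a braided tensor category, and the image
$\bar A$ of $A$ satisfies ${}_{\bar A}\bar\C_{\bar A}\simeq\D$. The
$\a$-induction for $(\bar\C,\bar A)$ gives the same categories
$\D^0,\D^\pm,\D$ and the same relative braiding, and its algebra $T$ is
trivial.
\end{lemma}

\begin{proof}
Since $T$ is transparent, $\C_T$ is braided and $A$ is an algebra in it.
Its bimodules in $\C_T$ form the category $\F^T=\D$. By Proposition
\ref{image}, the quotient functor $Q:\C_T\to\bar\C\simeq\Y(\D)\subset Z(\D)$
is a braided functor to a tensor category. We have
$\Hom(QM,\a^+(U))=\Hom_T(M,U\ot T)$, and every object of $\bar\C$ is the
kernel of a morphism between objects $\a^+(U)$. So $Q$ has a right adjoint
$Q'$. As $Q$ is a Serre quotient functor, the counit is invertible, and
the unit has torsion kernel and cokernel.

Since $Q'$ is lax monoidal, the adjunction lifts to bimodules over $A$ and
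$\bar A=QA$. The least nonzero ideal $I$ of $T$ satisfies $IA=A$ by (P1).
So an $A$-module killed by $I$ is zero, and the unit is invertible on
bimodules. This gives the equivalence. It identifies the
$\a^\pm$-inductions of $Q(U\ot T)$ with $\a^\pm(U)$, together with their
half-braidings, and every object of $\bar\C$ is a quotient of some
$Q(U\ot T)$. The last assertion follows from Proposition \ref{closed}.
\end{proof}

\begin{lemma}\label{comp}
Let $G_i:\Z_i\to\Y_i$ $(i=1,2)$, $\iota:\Z_1\to\Z_2$ and $\Psi:\Y_1\to\Y_2$
be tensor functors with $\Psi G_1\cong G_2\iota$ monoidally. Suppose that
$(B,\e)$ presents $G_1$ and represents $\Hom(G_1-,\one)$, that
$(\iota B,\Psi\e)$ presents $G_2$, and that the least nonzero ideal of
$\iota B$ is of the form $\iota I$. Then $\Psi$ is an equivalence if and
only if $\iota$ is.
\end{lemma}

\begin{proof}
If $\iota$ is an equivalence, Lemma \ref{loc} identifies both $\Y_1$ and
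$\Y_2$ with $\Z_1\dq B$, compatibly with $\Psi$.

Suppose that $\Psi$ is an equivalence. For $g:\iota X\to\iota X'$, we have
$G_2g=\Psi(\tilde f)$ for some $f:X\to X'\ot B$. By (P1), $\iota f=g\ot\eta$,
where $\eta$ is the unit. Since $\iota$ is exact and faithful, $f$ factors
through $X'\ot\one$. Thus $\iota$ is full.

For $V\in\Z_2$, choose an embedding $G_2V\to\Psi G_1X=G_2\iota X$. It is a
morphism $V\ot\iota B\to\iota X\ot\iota B$ in $\Z_2\dq\iota B$. Free modules
have no nonzero torsion submodules, and a submodule of $V\ot\iota B$ with
torsion quotient contains $V\ot\iota I$. So the embedding is represented
by a module morphism $V\ot\iota I\to\iota X\ot\iota B$. The kernel of this
morphism is a torsion module, and hence zero. Therefore $V$ embeds into
$\iota(X\ot B\ot I^*)$, and $\iota$ is dominant.
\end{proof}

\begin{lemma}\label{two}
Suppose that $T=\one$. Then $\Psi_2$ is an equivalence if and only if
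$\Psi_3$ is.
\end{lemma}

\begin{proof}
Suppose that $\Psi_3$ is an equivalence, and let $E\subset X\boxtimes Y$
satisfy $\Psi_3E\in\D^+$. The image of the transpose
$(X^*\boxtimes\one)\ot E\to\one\boxtimes Y$ is $\one\boxtimes Y_0$ for some
$Y_0\subset Y$. Applying $\Psi_3$ gives $Y_0\in\D^+$, so $Y_0\in\D^0$. Since
$E\subset X\boxtimes Y_0$, we have $E\in\D^+\boxtimes\D^0$. Thus $\Psi_2$ is
an equivalence.

Suppose that $\Psi_2$ is an equivalence. By exactness and duality, it is
enough to check fullness of $\Psi_3$ on morphisms
$\Psi_3(X\boxtimes\one)\to\Psi_3(\one\boxtimes Y)$. Such a morphism has its
image in a subobject $Y_0\subset Y$ lying in $\D^0$, so it comes from
$\Psi_2$.

For dominance, we apply Lemma \ref{gen} to an integral of $\a^-(C^-)$ in
$\F=\D$. Every $W\in\D$ is a subquotient of $W^-\ot W^+$ for some
$W^\pm\in\D^\pm$. The half-braiding of $\a^-(C^-)$ with $W^+$ is the inverse
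relative braiding, so it preserves all subobjects of $\a^-(C^-)$. Hence
$J_W\subset J_{W^-\ot W^+}\subset J_{W^-}$, and we can choose the object $X$
of Lemma \ref{gen} in $\D^-$. For $Y\in(\D^0)'\cap\D$, let $Y_1$ be the
largest subobject of $X\ot Y$ lying in $\D^+$. It is preserved by the
half-braiding of $\Psi_3(\one\boxtimes X)\ot Y$, since $\D^0\subset\D^+$. So
$Y_1$ is in the image of $\Psi_2$. The evaluation $X^*\ot Y_1\to Y$ is an
epimorphism by Lemma \ref{gen}, and thus $\Psi_3$ is dominant.
\end{proof}

We now have the exact range of validity of \eqref{kaw}.

\begin{theorem}\label{product}
Let $\C$ and $A$ be as in Theorem \ref{main}.

(1) The functor $\Psi_1:\C\boxtimes\D^-\to(\D^+)'\cap\D$ is an equivalence
if and only if $\C$ is factorizable.

(2) Each of the functors $\Psi_2:\D^+\boxtimes\D^0\to(\D^0)'\cap\D^+$ and
$\Psi_3:\D^+\boxtimes\D^-\to(\D^0)'\cap\D$ is an equivalence if and only if
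$\C\dq T$ is factorizable.

In particular, all three formulas \eqref{kaw} hold whenever $\C$ is
factorizable.
\end{theorem}

\begin{proof}
(1) If $\C$ is factorizable, then its transparent objects are multiples of
$\one$. Since $\Hom(\one,C^+)=\End_\F(A)=k$, we have $T=\one$. If $\Psi_1$ is
an equivalence, then $\a^+:\C\to\Y(\D^+)$ is fully faithful, so again
$T=\one$ by Proposition \ref{image}. We may thus assume that $T=\one$ and
$\D=\F$. We apply Lemma \ref{comp} with
\[
G_1=\mathrm{id}\boxtimes\a^-:\C\boxtimes\C^\rev\to\C\boxtimes\D^-,\qquad
B=\one\boxtimes C^-,
\]
and with the forgetful functor $G_2:Z(\C)\to(\D^+)'\cap\F$. Its hypotheses
hold by Propositions \ref{image} and \ref{first}.

(2) By Lemma \ref{red}, we may assume that $T=\one$. By Lemma \ref{two}, it
is enough to treat $\Psi_3$. We apply Lemma \ref{comp} with
$G_1=\a^+\boxtimes\a^-$ and $B=C^+\boxtimes C^-$. By Proposition \ref{zero},
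$\iota B=C^0$ presents $Z(\C)\to(\D^0)'\cap\F$, and its least nonzero ideal
is $\iota(I^+\boxtimes I^-)$.
\end{proof}

We close with examples. By Theorem \ref{product} and \cite{Sh}, the
formulas \eqref{kaw} hold for every simple algebra in a non-degenerate
braided finite tensor category, in any characteristic. For an infinite
category, non-degeneracy is not enough. The category of
$\mathbb Z$-graded complex vector spaces with the braiding $q^{mn}$ has no
nontrivial transparent objects if $q$ is not a root of unity. It is not
factorizable, since its Drinfeld center has uncountably many invertible
objects.

For a degenerate example, let $\tilde\C$ be the modular tensor category of
$SU(2)_{10}$, with simple objects $0,1,\dots,10$. Let $A=0\oplus6$ be the
commutative algebra of the conformal embedding $SU(2)_{10}\subset SO(5)_1$,
which is the example in \cite{K}. The simple $A$-modules are the vertices
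of the Dynkin diagram $E_6$, and the invertible object $10$ acts on them
by the flip \cite{BE2}. The flip fixes the trivalent vertex, which is
even, and the end $\sigma$ of the short leg, which is odd and has
dimension $\sqrt2$. We take for $\C$ the even part of $\tilde\C$, whose
transparent simple objects are $0$ and $10$. Then $C^\pm=A$ and $T=\one$,
and each of $\D^\pm$ has three simple objects.

By \cite[Theorem 4.10]{DMNO}, $Z(\C)$ is the category of local modules over
$\Theta=(0\boxtimes0)\oplus(10\boxtimes10)$ in
$\tilde\C\boxtimes\tilde\C^\rev$. These are the modules supported on pairs
of labels of equal parity, and $U^+$ and $U^-$ are the free modules on
$U\boxtimes0$ and $0\boxtimes U$. Theorem \ref{main} therefore identifies
$(\D^0)'\cap\D$ with the $\Theta$-modules supported on pairs of vertices of
equal parity. There are 18 such pairs, and two are fixed by
$10\boxtimes10$. A free orbit gives one simple module and a fixed pair
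gives two. Thus $(\D^0)'\cap\D$ has 12 simple objects, while
$\D^+\boxtimes\D^-$ has 9.

Similarly, $(\D^+)'\cap\D$ is obtained from the 33 pairs of a label and a
vertex of equal parity. Only $(5,\sigma)$ is fixed, and it splits into two
objects of dimension $1+\sqrt3$. We get 18 simple objects, of which two are
invertible, while $\C\boxtimes\D^-$ has four invertible objects. So for this
$\C$, the two sides of the first and third formulas in \eqref{kaw} are not
equivalent by any tensor functor.

\end{document}
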